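\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Lipschitz subtype in a single dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a Hamming cube must factor through a Lipschitz map whose subtype constant is large in one dimension $N$. Cubes of dimension $N^{1-\delta}$ factor with distortion $O(1/\delta)$, and this is optimal even for identity maps. In particular, Elton's theorem on proportional copies of $\ell_1^n$ does not extend to metric spaces. We also obtain almost isometric factorizations of polynomial dimension, with an exponent of optimal order. These results are quantitative forms of theorems of Causey and of Bourgain, Milman, and Wolfson.
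\end{abstract}
\maketitle

\section{Introduction}

In 1986, Bourgain, Milman, and Wolfson \cite{BMW} showed that a metric space of trivial type contains every Hamming cube almost isometrically. Causey \cite{Causey} extended this theorem of the Ribe program to uniformly Lipschitz families of maps: such a family factors the cubes exactly when its subtype constants do not tend to zero. Both theorems assume information in infinitely many dimensions. We ask which cubes are forced by one large subtype constant.

Let $Q_n=\{0,1\}^n$, with the uniform measure. We write $\partial$ for the unnormalized Hamming metric on $Q_n$, and on any other product set. The unit vectors are $e_i$, and $\bar x$ is the antipode of $x$. Outside Section 5, points of a cube are added modulo $2$.

Let $\FF$ be a family of $1$-Lipschitz maps between metric spaces. Any uniformly Lipschitz family takes this form after the targets are rescaled. As in \cite{Causey}, for $1<p<\infty$ let $a_n(\FF)$ and $b_{p,n}(\FF)$ be the least constants such that, for all $F:X\to Y$ in $\FF$ and all $f:Q_n\to X$,
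\begin{align*}
\E\, d_Y(Ff(x),Ff(\bar x))&\le a_n(\FF)\,n\Lip(f),\\
\E\, d_Y(Ff(x),Ff(\bar x))^p&\le b_{p,n}(\FF)^p\,n^{p-1}\sum_{i=1}^n\E\, d_X(f(x),f(x+e_i))^p.
\end{align*}
Let $c_n(\FF)$ be the supremum of the $c\ge0$ for which some $F:X\to Y$ in $\FF$ and some non-constant $h:Q_n\to X$ satisfy
\[d_Y(Fh(u),Fh(v))\ge c\Lip(h)\,\partial(u,v)\qquad(u,v\in Q_n).\]
Both $h$ and $Fh$ then have distortion at most $1/c$. For an identity map $I_Z$, the number $1/c_n(I_Z)$ is the least distortion of $Q_n$ in $Z$. Clearly $c_n\le a_n\le b_{p,n}\le1$, and $c_n$ is non-increasing.

We say that $\FF$ \emph{$(D,c)$-factors} $Q_n$ if there are $F$, $h$, and $a,b>0$ with $b\ge ca$ such that, for $u\ne v$,
\[\frac aD\le\frac{d_X(h(u),h(v))}{\partial(u,v)}\le aD,\qquad
\frac bD\le\frac{d_Y(Fh(u),Fh(v))}{\partial(u,v)}\le bD.\]
Let $c(\FF)$ be the supremum of the $c$ for which this is possible for every $n$ and every $D>1$, with $\sup\varnothing=0$. The main theorem of \cite{Causey} says that if one of $c(\FF)$, $\inf_n c_n$, $\limsup_n a_n$, $\limsup_n b_{p,n}$ is positive, then all of them are. We prove the following.

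\begin{theorem*}
There is an absolute constant $C$ such that the following hold for $N\ge C$.
\begin{enumerate}[(i)]
\item If $a_N(\FF)\ge\theta>0$ and $2\le n\le N(\theta/\log N)^C$, then
\[c_n(\FF)\ge\frac\theta C\cdot\frac{\log(N/n)}{\log N}.\]
\item There is a metric space $Z$ with $a_N(I_Z)\ge1/2$ such that, for all $2\le n\le N/\log N$,
\[c_n(I_Z)\le C\,\frac{\log(N/n)}{\log N}.\]
\item Let $1<p<\infty$, $D>1$, and $0<\vartheta<\theta<1$. If $N\ge N_0(p,D,\vartheta,\theta)$ and $b_{p,N}(\FF)\ge\theta$, then $\FF$ $(D,\vartheta)$-factors $Q_n$ for all $n\le N^\gamma$, where
\[\gamma=\frac1{36}\Bigl(1-\frac1{\min\{p,2\}}\Bigr)\min\Bigl\{1,\frac{\log D}{\log(1/\theta)}\Bigr\}.\]
\end{enumerate}
\end{theorem*}

Multiplying the target metric in (ii) by $2\theta$ shows that the bound in (i) is optimal, up to an absolute factor, for every $\theta\le1/2$ and throughout the stated range of $n$. The exponent in (iii) is optimal up to a factor depending only on $p$ (Remark \ref{snow}). Part (iii) also gives $c(\FF)\ge\limsup_n b_{p,n}(\FF)$. Since $c(\FF)\le c_n(\FF)$ for every $n$, it follows that
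\[c(\FF)=\lim_n c_n(\FF)=\lim_n a_n(\FF)=\lim_n b_{p,n}(\FF).\]
This contains the main theorem of \cite{Causey}. The identity $c(\FF)=\lim_n a_n(\FF)$ is proved there, while the comparison with $b_{p,n}$ is obtained up to a factor $2^{1-1/p}$.

Section 2 discusses earlier work. Section 3 contains a Lipschitz selection theorem, from which we deduce (i) in Section 4. Sections 5 and 6 prove (ii) and (iii), and are independent of Sections 3 and 4.

\section{Linear versus metric results; Methods}

The linear model for (i) is Elton's theorem \cite{Elton}, whose optimal form is due to Mendelson and Vershynin \cite{MV}. If $N$ vectors in the unit ball of a real Banach space have Rademacher average at least $\theta N$, then $c(\theta)N$ of them are $C(\theta)$-equivalent to the $\ell_1$ basis. Ivanisvili, van Handel, and Volberg \cite{IVV} proved that Enflo type and Rademacher type agree in Banach spaces, so one might hope for the same proportional statement in metric spaces. Part (ii) refutes this: no fixed distortion suffices even for cubes of dimension $N^{1-o(1)}$. Part (i) is the correct replacement.

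For general metric spaces, Areshidze and Ivanisvili \cite{AI} recently showed that the supremal exponents of Enflo type and of Bourgain--Milman--Wolfson type coincide. That result concerns asymptotic exponents rather than the size of the cubes obtained in a given dimension. The closest argument to ours is that of \cite[Section 5]{Causey}, which applies concentration of measure and a union bound to a random block embedding. With $n$ blocks, such an argument needs the block length $N/n$ to exceed fluctuations of size $\sqrt{Nn}$, so it stops at $n$ of order $N^{1/3}$. Karamanlis and Kravaris \cite{KK} obtain the same exponent for cubes in dense subsets of $Q_N$.

Our embeddings are instead sums of random noises, one at each of about $\log N/\log(N/n)$ scales. Each noise may fail at some vertices, so its random seed must vary slowly with the vertex. We select the seeds by repeatedly breaking the set of failures into small clusters. This shattering idea is due to Beck \cite{Beck}, and the trees which certify a large cluster come from renormalization in percolation (see \cite{Rath}). The space in (ii) forces every embedding to spend part of its Lipschitz constant at each scale. Its analysis uses the random restriction formula of Boolean analysis \cite{OD}. For (iii) we prove a Lusin-type estimate by entropy dissipation, in the manner of Otto and Villani \cite{OV}. Semigroups were used for Lusin approximation in \cite{ABT}. The final choice of scale goes back to James \cite{James}.

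We use the Azuma, bounded differences, Bernstein, and Efron--Stein inequalities, and the tensorization of entropy, as in \cite{BLM}. From now on $N$ is large and $\Lambda=\lceil\log_2N\rceil$. For $n\le N$, a ball of radius $r$ in $Q_n$ has at most $e^{\Lambda r}$ points.

\section{Selection results}

Fix integers $n\le N$ and $1\le R\le T\le N$. Let $(\Omega,\PP)$ be a product of $T$ finite probability spaces $\Omega_\alpha$. We call the indices $\alpha\in[T]$ \emph{slots}. A \emph{chain} in $Q_n$ is a sequence whose consecutive terms are at distance at most $R$. The \emph{components} of a set are its classes under connection by chains within the set.

\begin{lemma}\label{shatter}
Let $U\subset Q_n$ have diameter at most $r\le2^\Lambda$. For $u\in U$, let $A_u\subset\Omega$ satisfy $\PP(A_u^c)\le\exp(-\Lambda^4R)$. Then there is $z:Q_n\to\Omega$ with $\Lip(z)\le5\Lambda T/R$ such that every component of
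\[B=\{u\in U:\partial(z(u),A_u)>\Lambda^4R\}\]
has diameter at most $r/4$. If $r\le16\Lambda R$, we may have $B=\varnothing$.
\end{lemma}

\begin{proof}
For each $i\in[n]$, form a set $\Gamma(i)$ by sampling $\lceil4\Lambda T/R\rceil$ slots independently and uniformly. Write $\Gamma(I)=\bigcup_{i\in I}\Gamma(i)$. If $|I|=R$, then $\Gamma(I)$ misses $R$ given slots with probability at most $e^{-4\Lambda R}<N^{-2R}$. So we may fix $\Gamma$ such that $\Gamma(I)$ omits fewer than $R$ slots whenever $|I|\ge R$.

For each slot $\alpha$, take a table of independent samples from $\Omega_\alpha$, indexed by the restrictions of $u\in Q_n$ to $\{i:\alpha\in\Gamma(i)\}$. Let $z_\alpha(u)$ be the entry read at $u$. Then $z$ has the required Lipschitz constant, and each $z(u)$ has law $\PP$. If $r\le16\Lambda R$, a union bound over the at most $e^{\Lambda r}$ points of $U$ finishes the proof.

Otherwise put $r_h=4\Lambda R(2+1/\Lambda)^h$, and let $H\ge0$ be maximal with $r_H\le r/4$. Then $H\le\Lambda$, $r\le12r_H$, and $r_H\le8\Lambda R\,2^H$. An \emph{$h$-crossing} is a chain stopped when its distance from its initial point first reaches or exceeds $r_h$. It suffices to show that, with positive probability, $B$ contains no $H$-crossing.

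Step 1: Counting. An $h$-crossing stays within $r_h+R$ of its initial point. An $(h+1)$-crossing has two children: the $h$-crossings which begin the chain and its reversal. The distance between the children is at least
\begin{equation}\label{sep}
r_{h+1}-2(r_h+R)\ge r_h/(2\Lambda).
\end{equation}
Iterating, an $h$-crossing has $2^h$ descendants of level $0$, whose initial points we call its \emph{leaves}. The leaves are determined by the initial point and by the differences between the endpoints of the crossings of levels $1,\dots,h$ in this tree. At level $g$ there are $2^{h-g}$ differences, each of weight at most $2r_g\le 2^{g-h+1}r_h$. Hence the leaves of an $h$-crossing, $h\le H$, agree outside a set of at most $2\Lambda r_h$ coordinates. Moreover, the number of leaf sets of $H$-crossings in $U$ is at most
\[\exp\bigl(\Lambda(r+2\Lambda r_H)\bigr)\le\exp(24\Lambda^3R\,2^H).\]

Step 2: Independence. Fix such a leaf set and a leaf $w$. The other leaves belong to the $H$ siblings of the ancestors of $w$. Choose $g$ with $8\Lambda^2\le2^g<16\Lambda^2$. Split the leaves of the sibling of level $h$ into classes according to its descendants of level $h-g$, or into singletons if $h<g$. Each class is constant outside a set of at most $2\Lambda2^{-g}r_h\le r_h/(4\Lambda)$ coordinates. By \eqref{sep}, there are at least $r_h/(4\Lambda)\ge R$ coordinates in which $w$ differs from every member of the class. Thus $w$ shares fewer than $R$ table entries with the class. In total it shares at most $16\Lambda^3R\le\Lambda^4R$ entries with other leaves.

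At every leaf, replace the shared entries by fresh independent samples. The resulting vectors $\tilde z(w)$ are independent with law $\PP$, and $w\in B$ implies $\tilde z(w)\notin A_w$. So all the leaves lie in $B$ with probability at most $\exp(-\Lambda^4R\,2^H)$. Step 1 and a union bound complete the proof.
\end{proof}

\begin{proposition}\label{select}
If $\PP(A_u^c)\le\exp(-\Lambda^6R)$ for every $u\in Q_n$, then there is $z:Q_n\to\Omega$ with
\[\Lip(z)\le\Lambda^3T/R\qquad\text{and}\qquad\partial(z(u),A_u)\le\Lambda^6R\quad(u\in Q_n).\]
\end{proposition}

\begin{proof}
We prove the following by induction on $0\le s\le\Lambda$. If $U$ has diameter at most $2^s$ and $\PP(A_u^c)\le\exp(-2(s+1)\Lambda^4R)$ on $U$, then some $z:Q_n\to\Omega$ satisfies
\[\Lip(z)\le6(s+1)\Lambda T/R,\qquad \partial(z(u),A_u)\le(s+1)\Lambda^4R\quad(u\in U).\]
The case $s=\Lambda$ gives the proposition. If $2^s\le16\Lambda R$, Lemma \ref{shatter} applies directly, so assume otherwise.

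For $0\le t\le T$, let $[\omega',\omega]_t$ take its first $t$ slots from $\omega'$ and the rest from $\omega$. Put
\[A_u^*=\bigl\{\omega:\PP_{\omega'}([\omega',\omega]_t\notin A_u)\le\exp(-2s\Lambda^4R)\text{ for all }t\bigr\}.\]
Taking $t=0$ shows $A_u^*\subset A_u$. By Markov's inequality, the complement of $A_u^*$ has measure at most $(T+1)\exp(-2\Lambda^4R)\le\exp(-\Lambda^4R)$. Apply Lemma \ref{shatter} to these sets to get $z$ and $B$. For a component $K$ of $B$, put
\[t_K(u)=\bigl\lceil T(1-2\partial(u,K)/R)_+\bigr\rceil,\qquad U_K=\{u\in U:t_K(u)>0\}.\]
The supports of different $t_K$ are disjoint and are joined by no edge. The diameter of $U_K$ is at most $2^{s-2}+R\le2^{s-1}$.

If $u\in U_K\setminus K$, then $u\notin B$, so we can choose $z^*(u)\in A_u^*$ within $\Lambda^4R$ of $z(u)$. If $u\in K$, then $t_K(u)=T$, and we put $z^*(u)=z(u)$. In both cases the set
\[\{\omega':[\omega',z^*(u)]_{t_K(u)}\in A_u\}\]
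has complement of measure at most $\exp(-2s\Lambda^4R)$. Let $z_K$ be the map given by the inductive hypothesis for these sets on $U_K$. On the support of $t_K$, replace $z(u)$ by $[z_K(u),z(u)]_{t_K(u)}$. The new value is within $(s+1)\Lambda^4R$ of $A_u$ for every $u\in U$. The new Lipschitz constant is at most
\[6s\Lambda T/R+5\Lambda T/R+(2T/R+1)\le6(s+1)\Lambda T/R.\qedhere\]
\end{proof}

\section{Proof of $(i)$}

For a pseudometric $\varrho\le\partial$ on $Q_t$, put $\Delta(\varrho)=t^{-1}\E\varrho(x,\bar x)$. We first show that faces inherit long diagonals, with a failure probability independent of the ambient dimension.

\begin{lemma}\label{face}
Let $0<\ee<1$ and $1\le m\le\ee t$. A uniformly random $m$-dimensional face $G$ of $Q_t$ satisfies
\[\PP\bigl(\Delta(\varrho|_G)<\Delta(\varrho)-4\ee\bigr)\le\ee^{-1}\exp(-\ee^3m/32).\]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(\varrho)$, and assume $\Delta>4\ee$. Let $r(s)$ be the mean of $\varrho$ over pairs at Hamming distance $s$. Cutting a random geodesic between antipodes into pieces gives $\Delta t\le(t/s)r(s)+s$. Thus $r(s)\ge(\Delta-\ee)s$ for $s\le\ee t$.

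Let $l=\lfloor\ee t/m\rfloor$, so that $\ee t/2\le lm\le\ee t$. Consider the walk $x_0,\dots,x_l$ with uniform starting point and independent uniform increments of weight $m$. Its total increment is exchangeable, has weight at most $lm$, and has expected weight at least $lm(1-m/t)^{l-1}\ge(1-\ee)lm$. Hence $\E\varrho(x_0,x_l)\ge(\Delta-2\ee)lm$. Revealing the bits of $x_0$ and the elements of the increments one at a time gives a martingale with at most $2t$ differences, each bounded by $2$. By Azuma's inequality,
\[\PP\bigl(\varrho(x_0,x_l)\le(\Delta-3\ee)lm\bigr)\le\exp(-\ee^3lm/32).\]

Call a step short if its $\varrho$-length is at most $(\Delta-3\ee)m$, and let $\pi$ be the probability of a short step. The Blakley--Roy inequality \cite{BR} says that $\langle A^lv,v\rangle\ge\langle Av,v\rangle^l$ for a symmetric matrix $A$ and a unit vector $v$, both with non-negative entries. Applied to the transition matrix restricted to short steps and to a constant vector, it shows that all $l$ steps are short with probability at least $\pi^l$. By the triangle inequality, $\pi\le\exp(-\ee^3m/32)$.

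A random diagonal of $G$ has the law of $(x_0,x_1)$. If $\Delta(\varrho|_G)<\Delta-4\ee$, then at least a fraction $\ee$ of the diagonals of $G$ are short. Markov's inequality finishes the proof.
\end{proof}

After halving $\theta$, which only affects $C$, choose $F\in\FF$ and $f:Q_N\to X$ with $\Lip(f)=1$ such that $\varrho(x,y)=d_Y(Ff(x),Ff(y))$ has $\Delta(\varrho)\ge\theta$. Put $q=\lfloor(N/n)^{1/10}\rfloor$. For large $C$ we have $q\ge(\Lambda/\theta)^{10}$, which justifies the numerical comparisons below. Let $J\ge1$ be least with $q^{2J}\ge n$. Then $J+1\le\Lambda$ and $J\le10\log N/\log(N/n)$. For $0\le j\le J$, put
\begin{gather*}
\ee=\frac\theta{100\Lambda},\qquad k=q^6,\qquad T_j=q^{2j+7},\qquad t_j=T_0+\dots+T_j,\\
\kappa_j=q^{2j+3},\qquad\theta_j=\theta-5\ee(J+1-j).
\end{gather*}
Note that $t_J\le2N/q\le\ee^2N$.

A \emph{step} will now mean a random vector equal to $0$ with probability $1/2$, and otherwise uniform on $\{e_1,\dots,e_N\}$. Let $\zeta_t$ denote a sum of $t$ independent steps. A \emph{random $t$-cube at $y$} is the map $x\mapsto y+\sum_{\alpha\le t}x_\alpha e_{i_\alpha}$ on $Q_t$, where the $i_\alpha$ are independent and uniform in $[N]$. Let $\beta_t(y,\vartheta)$ be the probability that the pullback of $\varrho$ under this map has $\Delta<\vartheta$. A random $m$-face of this cube is a random $m$-cube at $y+\zeta_{t-m}$. So Lemma \ref{face} gives
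\begin{equation}\label{transfer}
\E\beta_m(y+\zeta_{t-m},\vartheta-4\ee)\le\beta_t(y,\vartheta)+\ee^{-1}e^{-\ee^3m/32}\qquad(m\le\ee t).
\end{equation}

Take $t=t_J$ and $y$ uniform. Successively resampling repeated indices from the unused ones turns a random $t$-cube at $y$ into a uniform face of $Q_N$. Each index is resampled with conditional probability at most $\ee^2$. So, except with probability $e^{-\ee t/2}$, at most $\ee t/2$ indices are resampled, and $\Delta$ changes by at most $\ee$. By Lemma \ref{face} and averaging, we may therefore fix $y_0$ with
\begin{equation}\label{start}
\beta_{t_J}(y_0,\theta_J)\le e^{-\kappa_J}.
\end{equation}

For each $j$, fix sets $\Gamma_j(i)\subset[T_j]$, $i\in[n]$, of size at most $k$, such that
\[|\Gamma_j(I)|\ge k|I|/2\qquad\text{whenever }|I|\le q^{2j}.\]
Sampling $k$ slots for each $i$ achieves this, because a given non-empty $I$ fails with probability at most $2^{k|I|}q^{-k|I|/2}\le(2n)^{-|I|}$.

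A \emph{seed of level $j$} is a sequence $\omega^j=(\omega^j_\alpha)_{\alpha\le T_j}$ of tables of independent steps. The table $\omega^j_\alpha$ is indexed by the restrictions of $u\in Q_n$ to $\{i:\alpha\in\Gamma_j(i)\}$. The seeds of level $j$ form a product space with $T_j$ slots. For $\omega=(\omega^J,\dots,\omega^0)$, put
\[\psi_\omega(u)=y_0+\sum_{j=0}^J\sum_{\alpha\le T_j}\omega^j_\alpha(u).\]
Then $\Lip(\psi_\omega)\le2k(J+1)$, and changing one slot moves each value of $\psi_\omega$ by at most $2$.

For $1\le j\le J$, let $E_j(u,c)$ be the event that
\[\varrho(\psi_\omega(u),\psi_\omega(v))<ck\,\partial(u,v)\quad\text{for some $v$ with }q^{2j-2}\le\partial(u,v)\le q^{2j}.\]
Let $E_{J+1}(u,c)=\varnothing$. Call $\omega^{>j}=(\omega^J,\dots,\omega^{j+1})$ \emph{good at $u$} if, with $y=y_0+\sum_{i>j}\sum_\alpha\omega^i_\alpha(u)$,
\[\beta_{t_j}(y,\theta_j)\le e^{-\kappa_j}\qquad\text{and}\qquad\PP\bigl(E_{j+1}(u,\theta/9)\mid\omega^{>j}\bigr)\le e^{-\kappa_j}.\]
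By \eqref{start}, the empty sequence is good everywhere.

\begin{claim}\label{level}
Let $0\le j\le J$, and suppose each $u$ has been assigned a sequence $\omega^{>j}[u]$ which is good at $u$. Then there is a map $u\mapsto\omega^j[u]$, with Lipschitz constant at most $\Lambda^3q^5$, such that the following hold for each $u$. Given $\omega^{\ge j}[u]$, the event $E_{j+1}(u,\theta/10)$ fails for every choice of the lower seeds. If $j\ge1$, then $\omega^{\ge j}[u]$ is good at $u$.
\end{claim}

\begin{proof}
Fix $u$ and condition on $\omega^{>j}[u]$. Suppose $j\ge1$, and let $d=\partial(u,v)\in[q^{2j-2},q^{2j}]$. Choose $m=\lceil kd/2\rceil$ slots of level $j$ at which $u$ and $v$ read different entries. Then $q\kappa_j/2\le m\le\ee t_j$. Write $\psi_\omega(u)=y+\zeta+\zeta'$, where $\zeta'$ comes from these slots and $\zeta$ has the law of $\zeta_{t_j-m}$. The vector $\zeta'$ is independent of $(\zeta,\psi_\omega(v))$. Given this pair, $\psi_\omega(u)$ is thus a uniform vertex of a random $m$-cube at $y+\zeta$.

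If that cube has $\Delta\ge\theta_j-4\ee\ge0.9\theta$, the mean $\varrho$-distance from its vertices to any fixed point is at least $0.45\theta m$. By bounded differences, the distance is below $\theta m/4$ with probability at most $e^{-\theta^2m/20}$. Using \eqref{transfer} and summing over $v$, we get
\[\PP(E_j(u,\theta/8))\le3\exp(\Lambda q^{2j}-\kappa_j)\le e^{-\kappa_j/2}.\]
With $y'=y+\sum_\alpha\omega^j_\alpha(u)$, inequality \eqref{transfer} also gives $\E\beta_{t_{j-1}}(y',\theta_j-4\ee)\le2e^{-\kappa_j}$.

Let $A_u$ consist of the $\omega^j$ such that $\PP(E_{j+1}(u,\theta/9)\mid\omega^j)<1$ and, if $j\ge1$,
\[\beta_{t_{j-1}}(y',\theta_j-4\ee)\le e^{-\kappa_{j-1}},\qquad\PP(E_j(u,\theta/8)\mid\omega^j)\le e^{-\kappa_{j-1}}.\]
Markov's inequality gives $\PP(A_u^c)\le e^{-\kappa_j/4}$. Apply Proposition \ref{select} with $R=q^{2j+2}$. We obtain $\omega^j[u]$, with the stated Lipschitz constant, within $\Lambda^6q^{2j+2}$ of a member of $A_u$.

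Passing from this member to $\omega^j[u]$ moves $y'$ and each value of $\psi_\omega$ by at most $\ee kq^{2j-2}/10$. For $j\ge1$, this changes $\Delta$ by at most $\ee$ on each $t_{j-1}$-cube at $y'$. It also changes each distance in the definition of $E_j$ by at most $\ee k\partial(u,v)$. This proves goodness.

Finally, for the member of $A_u$, some choice of lower seeds avoids $E_{j+1}(u,\theta/9)$. Any other choice moves the values of $\psi_\omega$ by at most $4q^{2j+5}\le\ee kq^{2j}/10$. The two changes together alter the distances in the definition of $E_{j+1}$ by at most $\ee k\partial(u,v)$. So $E_{j+1}(u,\theta/10)$ fails.
\end{proof}

Apply Claim \ref{level} for $j=J,\dots,0$, and put $\psi(u)=\psi_{\omega[u]}(u)$. Then
\[\partial\bigl(\psi(v),\psi_{\omega[u]}(v)\bigr)\le2(J+1)\Lambda^3q^5\partial(u,v)\le\ee k\,\partial(u,v).\]
It follows that $\Lip(\psi)\le5kJ$ and $\varrho(\psi(u),\psi(v))\ge\theta k\,\partial(u,v)/11$ for all $u,v$. The map $h=f\circ\psi$ shows that $c_n(\FF)\ge\theta/(55J)$, which proves (i).

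\section{Proof of $(ii)$}

In this section we regard $Q_N$ as a subset of $\mathbb R^N$. For $\alpha\in[N]\times[\Lambda^3]$, choose $M_\alpha\in\{\pm1\}^N$ and $s_\alpha\in[0,1)$ independently and uniformly. For $L\in[N]$, put
\[w^L_\alpha(x)=s_\alpha+\langle M_\alpha,x\rangle/L.\]
Say that the coordinate $j$ is \emph{cheap at} $x$ if, for some $L\in[N]$, all the numbers $w^L_\alpha(x)$ with $\alpha\in\{j\}\times[\Lambda^3]$ lie within $1/4$ of $\mathbb Z$. Give an edge in direction $j$ length $1/\Lambda$ if $j$ is cheap at one of its endpoints, and length $1$ otherwise. Let $\varrho$ be the resulting path metric.

\begin{lemma}\label{generic}
With positive probability, $\varrho(x,\bar x)\ge N/2$ for all $x$, and the following hold for all integers $r\ge1$.
\begin{enumerate}[(a)]
\item If $|E|\le r$, $\|z\|_\infty\le1$, and $\|z\|_1\le r$, then $\sum_{\alpha\in E}|\langle M_\alpha,z\rangle|\le\Lambda r^{3/2}$.
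\item Let $E$ consist of at most $r$ pairs $(\alpha,\beta)$, no two of which share an index. Let $A$ be an $N\times N$ matrix with at most $r$ non-zero columns, each of $\ell_1$ norm at most $1$. Then
\[\sum_{(\alpha,\beta)\in E}\bigl|\langle M_\alpha,AM_\beta\rangle-1_{\alpha=\beta}\tr A\bigr|\le\Lambda r^{3/2}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
A path of length less than $N/2$ between antipodes has at most $\Lambda N$ vertices, and more than $N/2$ coordinates are cheap somewhere on it. For a fixed path, these events are independent over the coordinates, and each has probability at most $\Lambda N^22^{-\Lambda^3}$. So the first assertion fails with probability at most
\[2^N(N+1)^{\Lambda N}\cdot2^N\bigl(\Lambda N^22^{-\Lambda^3}\bigr)^{N/2}=o(1).\]

By convexity, we may take $z\in\{0,\pm1\}^N$, and we may take each non-zero column $b$ of $A$ to be $\pm e_{a(b)}$. There are $e^{O(\Lambda r)}$ choices of $z$ or $A$, of $E$, and of signs replacing the absolute values. For each choice, the summands are independent, centered, and subgaussian with variance parameter $O(r)$. This is immediate except when $\alpha=\beta$. In that case the summand is $\sum_{a(b)\ne b}\pm M_\alpha(a(b))M_\alpha(b)$. The terms with $a(b)<b$ are bounded martingale differences, and so are those with $a(b)>b$ in the reverse order. Each choice therefore fails with probability $e^{-\Omega(\Lambda^2r)}$, and a union bound applies.
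\end{proof}

Fix such an outcome. Let $Z$ be $Q_N$ with the metric
\[d_Z=\max\bigl\{\varrho,\min\{\partial,N^{1/4}\}\bigr\}.\]
Since $\varrho\le d_Z\le\partial$, we have $a_N(I_Z)\ge1/2$.

Let $n\le N/\log N$. Suppose a non-constant $\psi:Q_n\to Z$ has Lipschitz constant $k$ and satisfies $d_Z(\psi(u),\psi(v))\ge ck\,\partial(u,v)$. We may assume $c\ge100/\Lambda$. Since $ckn\le N$, we then have $1\le k\le P$, where $P=\lceil\Lambda^3N/n\rceil$. It suffices to prove that $c=O(\log P/\log N)$.

Write $X\preceq Y$ if $X\le P^{O(1)}Y$. Put $K=P^{C_1}$. None of the implied exponents below depends on $C_1$, so we can fix the absolute constant $C_1$ so large that each bound $\preceq1/K$ is at most $P^{-2}$. We may assume $K\le N^{1/100}$, since otherwise the required estimate follows from $c\le1$. Then $n\ge N^{3/4}$ and $k<N^{1/4}$. Consequently $\psi$ is $k$-Lipschitz into $(Q_N,\partial)$, and
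\begin{equation}\label{lower}
\varrho(\psi(u),\psi(v))\ge ck\,\partial(u,v)-N^{1/4}.
\end{equation}

Identify $\mu\in[0,1]^n$ with the product measure of mean $\mu$. Let $\Psi(\mu)=\E_\mu\psi$ be the multilinear extension of $\psi$, with partial derivatives $D_i\Psi$. Then $\|D_i\Psi\|_\infty\le1$ and $\|D_i\Psi\|_1\le k$. Call $i$ \emph{free} for $\mu$ if $0<\mu_i<1$. If $I$ is the set of free coordinates, define
\[\EE(\mu,W)=\frac1{|I|}\sum_{i\in I}\sum_{j\in W}D_i\Psi_j(\mu)^2,\qquad\EE(\mu)=\EE(\mu,[N])\le k.\]

\begin{claim}\label{increment}
Suppose $\mu$ has $m\ge\sqrt N$ free coordinates, all with values in $[1/3,2/3]$. Then there is $\mu''$ with at least $m/K^5$ free coordinates, each within $P^{-2}$ of its value in $\mu$, such that $\EE(\mu'')\ge\EE(\mu)+ck/4$.
\end{claim}

Starting at $(1/2,\dots,1/2)$, we can apply the claim $\lceil\log N/(20\log K)\rceil$ times. Since $\EE\le k$, this gives $c\le80\log K/\log N$, and (ii) follows.

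\begin{proof}[Proof of Claim \ref{increment}]
We tilt the measure so that, for a small set of directions, the coordinates which carry the energy $\EE$ become cheap. Inequality \eqref{lower} then forces additional energy in other coordinates. In Steps 1--3 we assume $\EE(\mu)\ge2/P$.

Step 1: The tilts. Let $I$ be the free set. For $i\in I$, put
\[S_i=\{j:|D_i\Psi_j(\mu)|\ge P^{-2}\},\qquad R_i=S_i\times[\Lambda^3].\]
Let $V$ be the $[N]\times I$ matrix with entries $V_{ji}=1_{j\in S_i}D_i\Psi_j(\mu)$, and put $H=\sum_{j,i}V_{ji}^2$. Then $H/m\ge\EE(\mu)-1/P\ge1/P$ and $|S_i|\le P^3$. Bessel's inequality gives $\sum_{i\in I}D_i\Psi_j(\mu)^2\le2$, so each $j$ lies in at most $2P^4$ of the sets $S_i$.

Suppose $\nu$ agrees with $\mu$ off $I$ and has values in $[1/4,3/4]$ on $I$. For $i,l\in I$ we have $|D_lD_i\Psi_j(\nu)|\le4\E_\nu|D_l\psi_j|$, where $D_l\psi_j$ is the difference across the edge in direction $l$. Therefore
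\begin{equation}\label{hessian}
\sum_{i\in I}\sum_{j\in S_i}|D_lD_i\Psi_j(\nu)|\preceq1\qquad(l\in I).
\end{equation}

Put $L=\lceil K\sqrt m\rceil$ and $w_\alpha=w^L_\alpha$. Choose $g_\alpha\in[-1/2,1/2]$ with $w_\alpha(\Psi(\mu))+g_\alpha\in\mathbb Z$, and put
\[\xi_i=\frac LH\sum_{\beta\in R_i}g_\beta V^{\mathsf T}M_\beta\in\mathbb R^I,\qquad\text{so that}\quad\|\xi_i\|_\infty\preceq K/\sqrt m.\]
Let $\sigma=K^{-4}$. Take independent variables $y_i$, $i\in I$, whose law has an atom of mass $\sigma$ at each of $\pm1$, density $\sigma$ on $(-1,1)$, and an atom of mass $1-4\sigma$ at $0$. Let $\nu=\nu(y)$ be $\mu+\sum_iy_i\xi_i$, with its coordinates in $I$ truncated to $[1/4,3/4]$. By Bernstein's inequality, outside an event of probability $N^{-10}$,
\begin{equation}\label{small}
\Bigl\|\sum_iy_i\xi_i\Bigr\|_\infty\preceq1/K.
\end{equation}
In that case no truncation occurs near $y$. Define the error in direction $i$ by
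\[G_i(y)=\sum_{j\in S_i}|D_i\Psi_j(\nu)-V_{ji}|+\sum_{\alpha\in R_i}\bigl|w_\alpha(\Psi(\nu))-w_\alpha(\Psi(\mu))-y_ig_\alpha\bigr|.\]

Step 2: Bounds on the errors. Suppose \eqref{small} holds. Integrating \eqref{hessian} along the segment from $\mu$ to $\nu$ gives
\begin{equation}\label{stable}
\sum_{i\in I}\sum_{j\in S_i}|D_i\Psi_j(\nu)-V_{ji}|\preceq m/K.
\end{equation}
The vector $z=\Psi(\nu)-\Psi(\mu)$ has $\|z\|_\infty\le1$ and $\|z\|_1\le km$. By Lemma \ref{generic}(a) and the bounded overlap of the $R_i$,
\[\sum_i\sum_{\alpha\in R_i}|\langle M_\alpha,z\rangle|/L\preceq m^{3/2}/L\le m/K.\]
Hence $\sum_iG_i\preceq m/K+\sum_i|y_i|$.

Let $G_i'$ be the derivative of $G_i$ in $y_i$, which exists almost everywhere on each line in that direction. By \eqref{hessian}, the first sums in the $G_i$ contribute $\preceq m\max_i\|\xi_i\|_\infty\preceq K\sqrt m$ to $\sum_i|G_i'|$. For the second sums, let $A=D\Psi(\nu)V^{\mathsf T}$, where $D\Psi$ has columns $D_i\Psi$, $i\in I$. For $\alpha\in R_i$, the derivative of $w_\alpha(\Psi(\nu))-y_ig_\alpha$ in $y_i$ is
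\begin{equation}\label{deriv}
\frac1H\sum_{\beta\in R_i}g_\beta\bigl(\langle M_\alpha,AM_\beta\rangle-1_{\alpha=\beta}\tr A\bigr)+g_\alpha\Bigl(\frac{\tr A}H-1\Bigr).
\end{equation}
By \eqref{stable}, the last term has absolute value $\preceq1/K$. The matrix $A$ has $\preceq m$ non-zero columns, each of $\ell_1$ norm $\preceq1$. The pairs in the sets $R_i\times R_i$, counted with multiplicity, split greedily into $\preceq1$ families in which no two pairs share an index. By Lemma \ref{generic}(b), the absolute values of the first terms in \eqref{deriv} add up, over all $i$ and $\alpha$, to $\preceq m^{3/2}/H\preceq\sqrt m$.

Even when \eqref{small} fails, $G_i$ and $|G_i'|$ are at most $N^4$, so that event is negligible. Since $K\sqrt m\le\sigma m/K$, we conclude that
\begin{equation}\label{errors}
\E\sum_iG_i\preceq m/K,\qquad\E\sum_i|G_i'|1_{0<y_i<1}\preceq\sigma m/K.
\end{equation}

Step 3: Choice of a tilt. With the other variables fixed,
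\[G_i|_{y_i=1}\le G_i|_{y_i=0}+\int_0^1|G_i'|\,dy_i.\]
By the choice of the law of $y_i$, this implies
\[\E G_i1_{y_i=1}\le2\sigma\E G_i+\E|G_i'|1_{0<y_i<1}.\]
Put $I'=\{i:y_i=1\}$ and $m'=|I'|$. By \eqref{errors} and the Markov and Chebyshev inequalities, we can fix $y$ satisfying \eqref{small} and
\[m'\ge\sigma m/2,\qquad\sum_{i\in I'}G_i\preceq m'/K,\qquad\frac1{m'}\sum_{i\in I'}\sum_jV_{ji}^2\ge\frac Hm-\frac1P.\]
With $W=\bigcup_{i\in I'}S_i$, it follows that
\begin{equation}\label{old}
\frac1{m'}\sum_{i\in I'}\sum_{j\in W}D_i\Psi_j(\nu)^2\ge\EE(\mu)-\frac3P,\qquad
\sum_{\alpha\in W\times[\Lambda^3]}\operatorname{dist}\bigl(w_\alpha(\Psi(\nu)),\mathbb Z\bigr)\preceq\frac{m'}K.
\end{equation}
If instead $\EE(\mu)<2/P$, then \eqref{old} holds with $\nu=\mu$, $I'=I$, and $W=\varnothing$. The remaining steps apply in both cases.

Step 4: Variation outside $W$. Sample $u$ from $\nu$, and obtain $v$ by resampling the coordinates in $I'$. Join $\psi(u)$ to $\psi(v)$ by changing coordinates in increasing order. Let $x^j$ be the point reached just before coordinate $j$ is treated. It has mean $\Psi(\nu)$. It depends on at most $2m$ independent bits, each of which moves it by at most $2k$ in $\ell_1$. By the Efron--Stein inequality, $w_\alpha(x^j)$ has standard deviation $\preceq\sqrt m/L\le1/K$.

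Now $|W|\preceq m'$. So by \eqref{old} and Markov's inequality, the expected number of $j\in W$ which are not cheap at $x^j$ is at most $m'/P$. Therefore
\[\E\varrho(\psi(u),\psi(v))\le\frac{km'}\Lambda+\frac{m'}P+\E\sum_{j\notin W}|\psi_j(u)-\psi_j(v)|.\]
We have $\E\partial(u,v)\ge3m'/8$, $N^{1/4}\le m'/P$, and $c\ge100/\Lambda$. Thus \eqref{lower} gives
\begin{equation}\label{new}
\E\sum_{j\notin W}|\psi_j(u)-\psi_j(v)|\ge ckm'/4.
\end{equation}

Step 5: Restriction. Let $I''$ be a uniform subset of $I'$ of size $m''=\lceil m'/P\rceil\ge m/K^5$. Obtain $\mu''$ from $\nu$ by fixing the coordinates outside $I''$ at random according to $\nu$. By Jensen's inequality and \eqref{old}, $\E\EE(\mu'',W)\ge\EE(\mu)-3/P$.

Let $\widehat\psi_j(S)$ be the coefficients of $\psi_j$ in the orthonormal product basis of $L_2(\nu)$. Given $I''$ and $i\in I''$, Parseval's identity gives
\[\nu_i(1-\nu_i)\,\E D_i\Psi_j(\mu'')^2=\sum_{S\cap I''=\{i\}}\widehat\psi_j(S)^2.\]
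If $|S\cap I'|=s\ge1$, then $\PP(|S\cap I''|=1)\ge(m''/m')(1-s/P)$. Moreover,
\[\sum_{S\cap I'\ne\varnothing}\widehat\psi_j(S)^2=\tfrac12\E|\psi_j(u)-\psi_j(v)|,\qquad
\sum_{j,S}|S\cap I'|\,\widehat\psi_j(S)^2\le\frac{km'}4.\]
Together with \eqref{new}, these give
\[\E\EE(\mu'',[N]\setminus W)\ge\frac4{m'}\Bigl(\frac{ckm'}8-\frac{km'}{4P}\Bigr)=\frac{ck}2-\frac kP.\]
So some outcome has $\EE(\mu'')\ge\EE(\mu)+ck/2-4k/P\ge\EE(\mu)+ck/4$.
\end{proof}

\section{The quantities $b_{p,n}(\FF)$}

We now prove (iii). Here $o(1)$ refers to $N\to\infty$ with $p,D,\vartheta,\theta$ fixed. Put $p_0=\min\{p,2\}$ and $\kappa=1-1/p_0$. For $F\in\FF$ and $f:Q_N\to X$, let $\varrho_X$ and $\varrho_Y$ be the pseudometrics induced by $f$ and $Ff$, and put $\ell_i(x)=\varrho_X(x,x+e_i)$. Choose $F$ and $f$, and rescale both metrics by the same factor, so that
\[\sum_i\E\ell_i^p=N,\qquad\|\varrho_Y(x,\bar x)\|_p\ge(\theta-o(1))N.\]

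Let $\pi_t$ be the law of $(x,y)$, where $x$ is uniform and $y$ is obtained by flipping each coordinate independently with probability $t$. This is a product measure on $(\{0,1\}^2)^N$. Changing the $i$th factor changes either pseudometric by at most $\ell_i(x)+\ell_i(y)$. So the Doob martingale of either one has differences with $\|d_i\|_p\le2\|\ell_i\|_p$. Burkholder's inequality $\|\sum d_i\|_p\le C_p\|(\sum d_i^2)^{1/2}\|_p$ from \cite{Bu} gives
\begin{equation}\label{fluct}
\|\varrho-\E_{\pi_t}\varrho\|_{L_p(\pi_t)}\le C_pN^{1-\kappa}\qquad(\varrho=\varrho_X,\varrho_Y).
\end{equation}
A similar estimate appears in \cite[Lemma 2.1]{AI}. Put $s(t)=\E_{\pi_t}\varrho_X/N$ and $r(t)=\E_{\pi_t}\varrho_Y/N$. Flipping disjoint random sets in succession shows that $r$ and $s$ are subadditive on $[0,1]$, and that $r(t)\le s(t)\le t$. By \eqref{fluct}, $r(1)\ge\theta-o(1)$.

The bound \eqref{fluct} is too weak for a union bound over a cube of polynomial dimension. The next lemma allows us to use concentration for sets instead.

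\begin{lemma}\label{lusin}
For $1/N\le\eta\le1/2$, there is $A\subset Q_N$ of measure at least $7/8$ such that $\varrho_X(x,y)\le C_pN(\eta\Lambda)^\kappa$ whenever $x,y\in A$ and $\partial(x,y)\le\eta N$.
\end{lemma}

\begin{proof}
Take a maximal matching of pairs which violate the conclusion. If it covers at most $1/8$ of the cube, let $A$ be the uncovered set. Otherwise, let $g$ be the density, with respect to $\pi_\eta$, of the uniform measure on the ordered matched pairs. Both marginals of this measure have density at most $8$. Also $g\le8\eta^{-\eta N}(1-\eta)^{-N}$. Hence $\Ent(g)=\E g\log g=O(\eta N\Lambda)$, where expectations are now taken under $\pi_\eta$.

Let $g_t$ be the density obtained by resampling each factor at rate one for time $t$. Its marginals still have density at most $8$. Let $g_t^i$ denote the value of $g_t$ after the $i$th factor is resampled. Then
\[\mathcal I(t):=-\frac d{dt}\Ent(g_t)=\frac12\sum_i\E(g_t-g_t^i)(\log g_t-\log g_t^i).\]
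Tensorization of entropy and Jensen's inequality give $\Ent(g_t)\le\mathcal I(t)$, so $\Ent(g_t)\le e^{-t}\Ent(g)$. The function $L_i=\ell_i(x)+\ell_i(y)$ does not depend on the $i$th factor. Since $1/\kappa\ge2$, H\"older's inequality gives
\begin{align*}
\Bigl|\frac d{dt}\E\varrho_Xg_t\Bigr|&\le\sum_i\E L_i|g_t-g_t^i|\\
&\le\Bigl(\sum_i\E L_i^{p_0}(g_t+g_t^i)\Bigr)^{1-\kappa}\Bigl(\sum_i\E\frac{(g_t-g_t^i)^2}{g_t+g_t^i}\Bigr)^\kappa
\le C_pN^{1-\kappa}\mathcal I(t)^\kappa.
\end{align*}
The last step uses the bound on the marginals. For each integer $j\ge0$, we have $\int_j^{j+1}\mathcal I^\kappa\le(e^{-j}\Ent(g))^\kappa$. Summing, and using $g_t\to1$, we obtain
\[\E\varrho_Xg\le Ns(\eta)+C_pN^{1-\kappa}\Ent(g)^\kappa\le C_p'N(\eta\Lambda)^\kappa.\]
This is a contradiction if the constant in the statement is at least $C_p'$.
\end{proof}

\begin{proof}[Proof of $(iii)$]
It suffices to treat $n=\lfloor N^\gamma\rfloor$. Let $J$ be the least positive integer with $\theta^{-2/J}<D$. Then $\gamma\le\kappa/(12J)$. So the numbers $t_j=n^{-2j}$, $0\le j\le J$, are at least $N^{-\kappa/6}$.

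By subadditivity, the ratios $r(t_j)/t_j$ and $s(t_j)/t_j$ are non-decreasing in $j$ and lie in $[\theta-o(1),1]$. Considering their product, we find $1\le j\le J$ such that each grows by a factor of at most $\theta^{-2/J}+o(1)$ from $j-1$ to $j$. Put $t=t_j$. For $1\le d\le n$ we have $r(n^2t)\le(n^2/d)r(dt)+d\,r(t)$. Hence
\begin{equation}\label{linear}
(\theta^{2/J}-o(1))\,d\,r(t)\le r(dt)\le d\,r(t),
\end{equation}
and the same holds for $s$.

Independently assign each coordinate in $[N]$ to at most one of the blocks $B_1,\dots,B_n$, with probability $t$ for each block. Put $\psi_0(u)=x+\sum_iu_i1_{B_i}$, with $x$ uniform. If $\partial(u,v)=d$, then $(\psi_0(u),\psi_0(v))$ has law $\pi_{dt}$.

Take $A$ from Lemma \ref{lusin} with $\eta=N^{-1/4}$. Let $\mathcal G_d$ consist of the pairs in $A\times A$ on which both pseudometrics are within $8C_pN^{1-\kappa}$ of their $\pi_{dt}$-means. By \eqref{fluct}, $\pi_{dt}(\mathcal G_d)\ge1/2$. In a product of $N$ probability spaces, the distance to a set of measure at least $1/2$ exceeds $l$ with probability at most $2e^{-l^2/N}$. Since $4^n\cdot2e^{-\sqrt N/4}<1$, we can fix $\psi_0$ such that every pair $(\psi_0(u),\psi_0(v))$, $u\ne v$, is within $\eta N/2$ of $\mathcal G_{\partial(u,v)}$.

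For each $u$, choose $\psi(u)\in A$ within $\eta N/2$ of $\psi_0(u)$. By Lemma \ref{lusin} and the triangle inequality, for $\partial(u,v)=d$,
\[|\varrho_X(\psi(u),\psi(v))-Ns(dt)|\le N^{1-\kappa/5},\qquad
|\varrho_Y(\psi(u),\psi(v))-Nr(dt)|\le N^{1-\kappa/5}.\]
These errors are $o(Nt)$. By \eqref{linear}, the map $h=f\circ\psi$ satisfies the required inequalities with $a=Ns(t)$ and $b=Nr(t)$. Finally, $b/a\ge r(t)/t\ge\theta-o(1)\ge\vartheta$.
\end{proof}

\begin{rem}\label{snow}\upshape
For $N>1/\theta$, let $X=(Q_N,\partial^\alpha)$, where $N^{\alpha-1}=\theta$. Then $b_{p,N}(I_X)\ge a_N(I_X)\ge\theta$. Every $h:Q_n\to X$ has diagonals of length at most $n^\alpha\Lip(h)$, so its distortion is at least $n^{1-\alpha}$. A $(D,\vartheta)$-factorization therefore requires $n\le N^{2\log D/\log(1/\theta)}$, as well as $n\le N$. Thus $\gamma$ has the optimal order in $D$ and $\theta$. We have not determined the exact exponent in (iii), nor the optimal bound in (i) when $N/n$ is smaller than $(\log N/\theta)^C$.
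\end{rem}

\end{document}
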